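\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\e{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\RT{\mathrm{RT}}
\def\LL{\mathcal{L}}
\let\set\mathbb
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}

\title{Periods and Elementary Functions on Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
One-dimensional cellular automata multiply $n$-bit integers in time $O(n)$.
We show that the same time suffices to compute $n$ bits of the exponential
or the logarithm of a given $n$-bit number, and $n$ bits of any fixed value
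of a G-function or an E-function at an algebraic point. The numbers
computable in linear time therefore form an algebraically closed field which
contains all periods and is closed under $\exp$ and $\log$. It follows that
the digits of $\pi$ are generated in real time by a cellular automaton, in
every base. This answers a question of Marcovici, Stoll and Tahay which was
recently raised again by Castronuovo, Dennunzio and Margara. We also answer
two further questions of the latter authors: the class of numbers generated
in real time depends on the base, and it is not closed under addition.

\medskip\noindent
{\em Keywords:} Cellular automata; real-time computation; periods;
G-functions; P-recursive sequences; elementary functions.

\medskip\noindent
Mathematics Subject Classification 2020: 68Q80, 11Y60, 33F05, 11J91
\end{abstract}

\section{Introduction}\label{SEC:intro}

A row of identical finite automata, each of which sees only its two
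neighbors, is remarkably good at arithmetic. Atrubin~\cite{Atru1965} showed
in 1965 that it can multiply two $n$-bit integers in $O(n)$ steps, and Brent
and Kung~\cite{BrKu1985} obtained the same bound for greatest common
divisors. Newton iteration extends the bound to quotients and to algebraic
functions.

For transcendental functions, the standard methods lose a logarithmic factor.
The arithmetic-geometric mean~\cite{Bren1976a} computes $\pi$ or a logarithm
with about $\log n$ multiplications at full precision. This takes time
$O(n\log n)$ on a cellular automaton, and we know of no better bound in the
literature. A similar loss appears in the area-time bounds of Okabe and
Yajima~\cite{OkYa1988} for two-dimensional circuits.

The logarithmic factor matters when digits have to be produced in real time,
that is, one per step. Hartmanis and Stearns~\cite{HaSt1965} asked whether a
Turing machine can do this for an irrational algebraic number. For cellular
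automata, the subject goes back to Fischer's real-time generator of the
primes~\cite{Fisc1965}. Marcovici, Stoll and Tahay~\cite[Section~5]{MST2018}
asked whether the binary expansions of $\sqrt2$ and $\pi$ occur as columns of
space-time diagrams. Castronuovo, Dennunzio and Margara~\cite{CDM2026} have
just shown that all real algebraic numbers and the number $\e$ are generated
in real time. They explain why their method does not apply directly to $\pi$,
and leave this case open~\cite[Problem~9.1]{CDM2026}.

We will work with two classes of numbers, the second of which is taken
from~\cite{CDM2026}. A \emph{dyadic number} is an element of
$\set Z[\ii,\frac12]$, where $\ii$ is the imaginary unit.

\begin{definition}\label{DEF:classes}\leavevmode
\begin{enumerate}
\item A number $\xi\in\set C$ is \emph{computable in linear time} if there is
a one-dimensional cellular automaton which, on input $1^n$, computes in $O(n)$
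steps a dyadic number at distance at most $2^{-n}$ from $\xi$. We write $\LL$
for the set of these numbers.
\item A sequence $(d_t)_{t\geq1}$ over a finite alphabet is \emph{generated in
real time} if there are a one-dimensional cellular automaton and a map $\tau$
on its states with the following property. When the automaton is started with
a suitable state in cell~$0$ and all other cells quiescent, the state of
cell~$0$ at time $t$ is mapped by $\tau$ to $d_t$. For $b\geq2$, we write
$\RT_b$ for the set of real numbers whose fractional part has a base-$b$
expansion that is generated in real time.
\end{enumerate}
\end{definition}

We will show that $\LL$ contains the values of all G-functions and
E-functions at algebraic points, and hence all periods in the sense of
Kontsevich and Zagier~\cite{KoZa2001} (Theorem~\ref{THM:values} and
Corollary~\ref{COR:periods}). We then remove the logarithmic factor for the
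elementary functions at arbitrary arguments (Theorem~\ref{THM:elementary}).
As a result, $\LL$ is an algebraically closed field which is closed under
$\exp$ and $\log$. Every real element of $\LL$ that is not a Liouville number
belongs to $\RT_b$ for all~$b$ (Theorem~\ref{THM:digits}), and this applies
to $\pi$, $\log2$ and $\zeta(3)$. The classes $\RT_b$ themselves are less
robust than $\LL$. We determine all inclusions between them and show that
they are not closed under addition (Theorem~\ref{THM:bases}), which answers
two more questions from~\cite[Section~9]{CDM2026}.

Our algorithms start from binary splitting and the bit-burst
method~\cite{Bren1976b,ChCh1990}. For constants, the point is that the
matrices arising in binary splitting become small enough, after cancellation,
for a schedule that is half parallel and half sequential. Cancellation in
binary splitting was exploited for hypergeometric constants by Cheng, Hanrot,
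Thom\'e, Zima and Zimmermann~\cite{CHTZZ2007}. For the logarithm, the
bit-burst method leads to a sum of about $\log n$ numbers with $n$ bits each.
We never write these numbers down, but compute only their sum, modulo many
small moduli at once. Residue arithmetic is a classical tool in parallel
computation, see for instance~\cite{BCH1986}.

\section{Cellular Automata and Arithmetic}\label{SEC:ca}

From now on, an \emph{automaton} is a one-dimensional cellular automaton with
finitely many states, one of them quiescent, in which each cell reads itself
and its two neighbors. Its states may be divided into a fixed number of
tracks. Input and output words start at cell~$0$, and this cell signals the
end of the computation. The \emph{space} of a computation is the number of
cells it uses. It can be divided by any constant by storing several symbols
in one cell.

Numbers are written in binary, leading digit first. The \emph{size} of a
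rational matrix is the total length of the least common denominator of its
entries and of the corresponding numerators. Automata and implied constants
may depend on the number or function to be computed. Finitely many values of
$n$ can be handled by a table, so we always take $n$ to be large.

We build our automata from the following three standard ingredients.
\begin{enumerate}
\item[(A)] \emph{Sequential steps.} A multitape Turing machine working in time
$t$ and space $s$ can be simulated in time $O(t+s)$ and space $O(s)$. The
simulation can keep all heads at one cell, each tape being stored as two
stacks~\cite{Cole1969,Smit1971}. This covers all copying, counting and
rearranging of data.

\item[(B)] \emph{Arithmetic.} The sum, the product, the quotient with
remainder and the greatest common divisor of two integers with at most $s$
bits can be computed in time and space $O(s)$. For products this is the
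result of~\cite{Atru1965}, and for greatest common divisors that
of~\cite{BrKu1985}. Division reduces to multiplication by Newton iteration.
As always with Newton iteration, the working precision is roughly doubled in
each step, so that the total cost is a constant times that of the last step.

\item[(C)] \emph{Parallel calls.} In an interval of $\ell$ cells, one can
mark disjoint subintervals, write an input into each of them, and start them
by a signal. A second signal then crosses the interval and waits at each
subinterval until it has finished. If the inputs can be prepared in time
$O(\ell)$, the total time is $O(\ell)$ plus the time of the slowest call.
Calls erase their inner markers before they return, and they may be
recursive. In our recursions, the cells used by a running call hold no data
of its callers.
\end{enumerate}

By (B) and repeated squaring, a power $b^n$ of a fixed integer is computed in
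time $O(n)$. The next lemma links such computations to digit sequences. Its
second part is a variant of the regularization theorem
of~\cite[Section~7]{CDM2026}, and we include the short proof.

\begin{lemma}\label{LEM:basic}\leavevmode
\begin{enumerate}
\item\label{LEM:radix} Let $b\geq2$ be fixed. An integer with $O(n)$ digits can
be converted from base~$2$ to base~$b$, and back, in time $O(n)$.
\item\label{LEM:emit} Let $(d_t)_{t\geq1}$ be a sequence over a finite alphabet,
and suppose that the word $W_h=(d_t)_{2^h<t\leq2^{h+1}}$ can be computed from
$1^{2^h}$ in time $O(2^h)$. Then the sequence is generated in real time.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item Let $0\leq X<b^n$, with $n$ a power of two, and work in an interval of
length proportional to $n$. Divide $X$ by $b^{n/2}$, move the quotient and
the remainder into the two halves of the interval, and convert both in
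parallel. The time satisfies $T(n)\leq T(n/2)+O(n)$. The opposite conversion
performs the inverse steps in the opposite order.

\item We use two stacks whose tops are at cell~$0$. While $W_h$ is popped from
one of them at the rate of one symbol every $\lambda$ steps, the automaton
computes $W_{h+1}$ on other tracks and pushes it, last symbol first, onto the
other stack. The first task lasts $\lambda2^h$ steps. The second takes
$O(2^h)$ steps, with a constant independent of $\lambda$, so it is finished in
time if $\lambda$ is large. The first few symbols are built into the
automaton. Thus $d_t$ appears in cell~$0$ at time $\lambda t$. Merging
$\lambda$ cells into one and $\lambda$ steps into one gives the claim.\qedhere
\end{enumerate}
\end{proof}

\section{Periods}\label{SEC:periods}

The constants of this section are limits of P-recursive sequences, that is, of
sequences satisfying a linear recurrence with polynomial coefficients. A term
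of such a sequence is obtained from a long product of matrices. We first show
that such a product can be formed in linear time if the size of its blocks
decreases fast enough with their length.

\begin{lemma}\label{LEM:product}
Let $N=4^h=O(n)$, and let $A_1,\dots,A_N$ be rational square matrices of a
fixed dimension. Assume that
\begin{enumerate}
\item a fixed Turing machine computes $A_k$ in time $O(n^{1/3})$ from $k$ and
a word $\omega$ of length $O(n^{1/3})$;
\item for $0\leq d\leq h$, every product $A_{k+m}\cdots A_{k+1}$ of $m=N/4^d$
consecutive matrices has size $O((2/5)^dn)$.
\end{enumerate}
Then $A_N\cdots A_1$ can be computed from $1^n$, $N$ and $\omega$ in time
$O(n)$.
\end{lemma}
\begin{proof}
A call at depth $d$ receives $\omega$ and a range of $N/4^d$ indices, and
returns the corresponding product over its least common denominator. It is
given $\ell_d=\lfloor(2/5)^dCn\rfloor$ cells, where $C$ is a large constant.
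Since $\log_4(5/2)<2/3$ and $N=O(n)$, we have $n^{1/3}=O((2/5)^hn)$. A call at
depth $h$ can therefore compute its matrix in its own interval, in time
$O(\ell_h)$.

A call at depth $d<h$ marks two subintervals of length $\ell_{d+1}$ and keeps
the remaining cells, about $\ell_d/5$ of them, for itself. It divides its range
into four quarters. It has the first two quarters computed in parallel, stores
the results, and then has the other two computed in parallel in the same two
subintervals. Finally it multiplies the four matrices and cancels the greatest
common divisor of the denominator and all numerators. By the second assumption
and (B), the call has enough space for this and needs time $O(\ell_d)$.

The time $T_d$ of a call at depth $d$ thus satisfies
$T_d\leq2T_{d+1}+O(\ell_d)$, so that
\[
T_0=O\Bigl(\sum_{d=0}^h2^d\ell_d\Bigr)
   =O\Bigl(n\sum_{d\geq0}(4/5)^d\Bigr)=O(n).\qedhere
\]
\end{proof}

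Without cancellation, a block of length $m$ typically has size about
$m\log N$, which is too large when $m$ is close to $N$. The necessary saving
comes from the following elementary bound.

\begin{lemma}\label{LEM:lcm}
For integers $x\geq0$ and $\ell\geq1$ we have
\[
\log\lcm(x+1,\dots,x+\ell)
=O\Bigl(\ell\Bigl(1+\log\frac{x+\ell}{\ell}\Bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
The exponent of a prime $p$ in $\binom{x+\ell}{\ell}$ is the sum over $j\geq1$
of the nonnegative numbers
$\lfloor(x+\ell)/p^j\rfloor-\lfloor x/p^j\rfloor-\lfloor\ell/p^j\rfloor$.
Such a number is positive if $p^j>\ell$ and $p^j$ divides one of
$x+1,\dots,x+\ell$. Hence $\lcm(x+1,\dots,x+\ell)$ divides
$\lcm(1,\dots,\ell)\binom{x+\ell}{\ell}$. It remains to use Chebyshev's bound
$\log\lcm(1,\dots,\ell)=O(\ell)$ and
$\binom{x+\ell}\ell\leq(\e(x+\ell)/\ell)^\ell$.
\end{proof}

Let us say that a series $\sum a_kz^k\in\bar{\set Q}[[z]]$ has \emph{small
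denominators} if there are positive integers $D_k=2^{O(k+1)}$ such that
$D_ka_0,\dots,D_ka_k$ are algebraic integers. This property is preserved by
sums and products, and algebraic series have it by Eisenstein's theorem. The
series is a \emph{G-function} if, in addition, all conjugates of $a_k$ are
bounded by $2^{O(k+1)}$ and the series satisfies a nonzero linear differential
equation over $\bar{\set Q}(z)$. An \emph{E-function} is a solution
$\sum a_kz^k/k!$ of such an equation in which the $a_k$ obey the same two
bounds. A \emph{G-value} is a finite value of an analytic continuation of a
G-function at an algebraic point, and an \emph{E-value} is a value of an
E-function at an algebraic point. All algebraic numbers are G-values. We need
two known results.

\begin{theorem}\label{THM:known}\leavevmode
\begin{enumerate}
\item\label{THM:ack} (Andr\'e, Chudnovsky, Katz; see \cite[p.~719]{Andr2000}
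and \cite{Lepe2021}) A differential operator of minimal order $r$ annihilating
a nonzero G-function is Fuchsian with rational exponents. At the origin, it has
a basis of solutions $(f_1,\dots,f_r)z^\Delta$, where the $f_j$ are G-functions
and $\Delta\in\set Q^{r\times r}$ is upper triangular.
\item\label{THM:fr} (Fischler, Rivoal \cite[Theorem~1]{FiRi2014}) The real and
the imaginary part of a G-value are both of the form $f(1)$, where
$f\in\set Q[[z]]$ is a G-function with radius of convergence greater than~$2$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{LEM:blocks}
Let $g=\sum g_tz^t\in\set Q[[z]]$ be a nonzero G-function. There are integers
$k_0\geq s\geq1$ and a matrix $A\in\set Q(t)^{s\times s}$ such that the vectors
$v_t=(g_t,\dots,g_{t-s+1})^T$ satisfy $v_t=A(t)v_{t-1}$ for all $t>k_0$, and
such that for $k_0\leq k<k+m\leq N$, the matrix
\[
B=A(k+m)\cdots A(k+1)
\]
has size $O(m(1+\log(N/m)))$.
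\end{lemma}
\begin{proof}
Let $\theta=z\frac{d}{dz}$, and let $L$ be an operator of minimal order $r$
annihilating $g$. As $g$ has rational coefficients, we can take
\[
L=\sum_{j=0}^sz^jP_j(\theta)=a(z)\theta^r+\text{lower powers of }\theta,
\]
with $P_j\in\set Z[\theta]$, $P_0\neq0$ and $s\geq1$ (we allow $P_s=0$). The
coefficient of $z^t$ in $L\cdot\sum y_tz^t$ is $\sum_jP_j(t-j)y_{t-j}$. We let
$A(t)$ be the companion matrix of this recurrence, whose first row consists of
the quotients $-P_j(t-j)/P_0(t)$. Since $L$ is Fuchsian, we have
$\deg P_0=r\geq\deg P_j$. So $A(t)$ is bounded for $t>k_0$ when $k_0$ is large,
and the entries of $B$ have absolute value $2^{O(m)}$. It remains to find a
common denominator for them.

Consider a column of $B$. Define $y=\sum y_tz^t$ by setting $y_t=0$ for
$t\leq k-s$, taking the corresponding unit vector for $(y_k,\dots,y_{k-s+1})$,
and using the recurrence for $t>k$. The column consists of
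$y_{k+m},\dots,y_{k+m-s+1}$. Moreover, $R=L\cdot y$ is a polynomial with integer
coefficients in which only powers $z^u$ with $k-s<u\leq k$ occur. The vector
$Y=(y,\theta y,\dots,\theta^{r-1}y)^T$ satisfies
\[
\theta Y=MY+(R/a)e_r,
\]
where $M$ is the companion matrix of $L$ and $e_r$ is the last unit vector.

We solve this system by variation of constants. By part~\ref{THM:ack} of
Theorem~\ref{THM:known}, the homogeneous system has a fundamental matrix
$Fz^\Delta$. Here the first row of $F$ is $(f_1,\dots,f_r)$, and each row
$\varphi$ is followed by $\theta\varphi+\varphi\Delta$. Thus the entries of $F$
are power series with small denominators, and $\theta F+F\Delta=MF$. Because $L$
is Fuchsian with rational exponents, Abel's formula shows that its Wronskian is
a constant multiple of a product of rational powers of linear polynomials. So
$\det F$ is a nonzero algebraic series. Put $H=F^{-1}e_r/a$. By Eisenstein's
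theorem, there is $c\in\set N$ such that the entries of $z^cF^{-1}$ and $z^cH$
are power series with small denominators. None of $F$, $H$ and $c$ depends on
$k$ or $m$.

The vector $X=F^{-1}Y=\sum X_uz^u$ satisfies $\theta X-\Delta X=HR$, and
$X_u=0$ for $u\leq k-s-c$. We enlarge $k_0$ so that $k_0-s-c$ exceeds all
eigenvalues of $\Delta$. Comparing coefficients in $Y=FX$ gives
\begin{equation}\label{EQ:variation}
[z^t]Y=\sum_{k-s-c<u\leq t}\bigl([z^{t-u}]F\bigr)\,(u-\Delta)^{-1}\,[z^u](HR).
\end{equation}
For $t\leq k+m$, this formula involves only coefficients of $F$ and $z^cH$ of
index less than $m+s+c$. They become algebraic integers after multiplication
by a positive integer $D=2^{O(m)}$.

Choose a positive integer $q$ such that $q\Delta$ has integer entries, and let
$\gamma_1,\dots,\gamma_r$ be the diagonal entries of $q\Delta$. By Cramer's
rule, $(u-\Delta)^{-1}\prod_j(qu-\gamma_j)$ is an integer matrix. For
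$k-s-c<u\leq k+m$, all the numbers $qu-\gamma_j$ lie in a set of $\Theta(m)$
consecutive positive integers that are $O(N)$. By Lemma~\ref{LEM:lcm}, their
least common multiple $\Lambda$ satisfies $\log\Lambda=O(m(1+\log(N/m)))$. Now
\eqref{EQ:variation} shows that for every $t\leq k+m$, the rational number
$D^2\Lambda^ry_t$ is an algebraic integer, and hence an integer. So
$D^2\Lambda^r$ is a common denominator of the entries of $B$.
\end{proof}

\begin{theorem}\label{THM:values}\leavevmode
\begin{enumerate}
\item\label{THM:coeff} The $n$th coefficient of a fixed G-function
$g\in\set Q[[z]]$ can be computed exactly from $1^n$ in time $O(n)$.
\item All G-values belong to $\LL$.
\item All E-values belong to $\LL$.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item We may assume $g\neq0$. Let $N=4^h$ with $n\leq N<4n$. With the notation
of Lemma~\ref{LEM:blocks}, put $A_t=A(t)$ for $k_0<t\leq n$, and let $A_t$ be the
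identity matrix for all other $t\leq N$. A Turing machine computes $A_t$ from
$t$ and $n$ in time polynomial in $\log n$. The function $m(1+\log(N/m))$ is
increasing for $m\leq N$, so Lemma~\ref{LEM:blocks} shows that a product of
$N/4^d$ consecutive matrices has size
\[
O(4^{-d}(1+d)n)=O((2/5)^dn).
\]
Lemma~\ref{LEM:product} yields the whole product, and we apply it to the fixed
vector $v_{k_0}$.

\item By part~\ref{THM:fr} of Theorem~\ref{THM:known}, it is enough to treat
$f(1)$ for a G-function $f\in\set Q[[z]]$ with radius of convergence greater
than~$2$. As in~\cite[Section~4]{HuKa2018}, we view this number as the limit of
the P-recursive sequence of partial sums. These are the coefficients $g_n$ of
the G-function $g=f/(1-z)$, and $|f(1)-g_n|=O(2^{-n})$. The claim follows from
part~\ref{THM:coeff} and one division.

\item After rescaling the variable, the value is $f(1)$ for an E-function $f$
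with coefficients in a number field $K$. The partial sums $S_N$ are P-recursive
over $K$, and $|f(1)-S_N|\leq2^{O(N)}/N!$. So the error is at most $2^{-n-1}$ for
a power of four $N=\Theta(n/\log n)$. Choose a basis of $K$ over $\set Q$. The
companion matrices of the recurrence become rational matrices of size
$O(\log n)$, and a product of $N/4^d$ of them has size $O(4^{-d}n)$. By
Lemma~\ref{LEM:product}, we obtain the coordinates of $S_N$, which have size
$O(n)$, in time $O(n)$. The basis elements are G-values, so we can approximate
them to $O(n)$ bits and form the linear combination.\qedhere
\end{enumerate}
\end{proof}

Andr\'e~\cite{Andr2025} records the observation, due to Fres\'an, that every
period is a G-value. Since it is quoted there as unpublished, we give the
argument.

\begin{corollary}\label{COR:periods}
Every period belongs to $\LL$.
\end{corollary}
\begin{proof}
By a theorem of Ayoub (see~\cite{Ayou2014} and~\cite[Chapter~12]{HuMu2017}),
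every period is an integral over $[0,1]^d$ of a power series
$\Phi=\sum\phi_\nu x^\nu$ which is algebraic over $\set Q(x_1,\dots,x_d)$ and
converges on a polydisk of radius greater than one. The period is thus the
value at $z=1$ of
\[
f(z)=\int_{[0,1]^d}\Phi(zx)\,dx
=\sum_{k\geq0}z^k\sum_{|\nu|=k}\frac{\phi_\nu}{(\nu_1+1)\cdots(\nu_d+1)}.
\]
The $\phi_\nu$ lie in a number field. Each conjugate of $\Phi$ is algebraic and
therefore converges near the origin, which bounds the conjugates of the
coefficients of $f$. The series $f$ has small denominators by Eisenstein's
theorem in several variables, because the products $\prod_j(\nu_j+1)$ with
$|\nu|\leq k$ divide $\lcm(1,\dots,k+1)^d$. Finally, $z^df(z)$ arises from $\Phi$
by taking a primitive in each variable and then setting all variables equal
to $z$. These operations preserve D-finiteness~\cite{Lips1989}, so $f$ satisfies
a linear differential equation. Hence $f$ is a G-function.
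\end{proof}

\begin{example}
For $\pi$ alone, Theorem~\ref{THM:known} is not needed. In Machin's formula
$\pi=16\arctan\frac15-4\arctan\frac1{239}$, the partial sums of each series
$\arctan\frac1q$ are governed by the matrices
\[
A_t=\begin{pmatrix}-q^2&1/(2t-1)\\0&1\end{pmatrix}.
\]
A product of $m$ consecutive ones has entries bounded by $2^{O(m)}$ and a
denominator dividing the least common multiple of $2m$ consecutive integers.
Lemmas~\ref{LEM:product} and~\ref{LEM:lcm} therefore give $\pi\in\LL$ directly.
\end{example}

\section{Elementary Functions}\label{SEC:elementary}

We now allow the argument to be part of the input. Throughout this section,
put $w=\lceil n^{1/20}\rceil$.

By a \emph{program} we mean a list of instructions acting on a fixed number of
integer registers. An instruction stores in a register either the sum or the
product of two registers, or a constant of absolute value at most $2^w$. Each
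instruction is written in a record of $\Theta(w)$ cells. The following lemma
says that a program of total length $O(n)$ can be run in linear time as soon as
its \emph{result} is short. The number of operations on long operands plays no
further role.

\begin{lemma}\label{LEM:program}
Let $C$ be a constant. Given $1^n$ and a program with $O(n/w)$ instructions
whose result $Z$ satisfies $|Z|<2^{Cn}$, an automaton can compute $Z$ in time
$O(n)$.
\end{lemma}
\begin{proof}
Let $\nu=O(n/w)$ be a power of two with $\nu w\geq Cn+1$. The first $\nu$ primes
$p_1,\dots,p_\nu$ are bounded by some $X=O(\nu\log\nu)$. A Turing machine finds
them in time $X(\log X)^{O(1)}=O(n)$ by listing and sorting all products of two
integers greater than one that do not exceed $X$. We mark $\nu$ consecutive
intervals of length $\Theta(w)$, which we call \emph{lanes}, and put $p_l$ into
lane~$l$. This lane computes the least power $q_l$ of $p_l$ with $q_l\geq2^w$,
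which has $O(w)$ bits. The product $Q=q_1\cdots q_\nu$ exceeds $2|Z|$.

Each lane holds a copy of the registers modulo $q_l$. The records of the program
are placed in further intervals to the left of the lanes, the first instruction
being rightmost. Whenever its right neighbor is free, an interval passes its
record on. A lane executes each record before passing it on, and the last lane
discards it. By (B), executing and passing a record takes time $O(w)$. By
induction, the $\rho$th record has left lane~$l$ after $O((\rho+l)w)$ steps.
After time $O(n)$, every lane therefore knows $Z\bmod q_l$.

In the same way, we send copies of $q_1,\dots,q_\nu$ through the lanes. Lane~$l$
multiplies all those different from $q_l$ and so obtains $Q/q_l\bmod q_l$. With
Euclid's algorithm, it then computes
\[
y_l=Z\,(Q/q_l)^{-1}\bmod q_l
\]
in space $O(w)$ and time $O(w^3)=O(n)$.

Finally, we add the fractions $y_l/q_l$ along a binary tree, without
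cancellation. A sum of $2^j$ fractions is formed from its two halves within the
corresponding $2^j$ lanes, in time $O(2^jw)$. All these times add up to $O(n)$.
The result has denominator $Q$ and numerator $\sum_ly_lQ/q_l$. This numerator is
congruent to $Z$ modulo $Q$, so one division gives $Z$.
\end{proof}

We write $\Log$ for the principal branch of the logarithm. We will use that
$\Log(xy)=\Log x+\Log y$ whenever $|x-1|<1$ and $|y-1|<1$. In the proof of the
next lemma, the first step is a shift-and-add reduction in the style
of~\cite{BKM1994}, and the second is Brent's reduction by factors of doubling
length~\cite{Bren1976b}. What is specific to our setting is the way in which the
logarithms of the factors are added up.

\begin{lemma}\label{LEM:log}
Given $1^n$ and a dyadic number $z$ with $O(n)$ bits and $|z-1|\leq\frac18$, an
automaton can compute $\Log z$ with an error $O(2^{-n})$ in time $O(n)$.
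\end{lemma}
\begin{proof}
Put $\mu=w^2$, so that $\mu=\Theta(n^{1/10})$.

\medskip\noindent
\emph{Step 1: the first $\mu$ bits.} Round $z$ to a dyadic number $\tilde z$ with
$O(\mu)$ bits and $|z-\tilde z|\leq2^{-\mu-4}$. We multiply $\tilde z$ by
factors of the form $1+\varepsilon2^{-e}$, with $\varepsilon\in\{\pm1,\pm\ii\}$,
as follows. Suppose that the current product is $1+u$, where
$2^{-\mu-4}<|u|\leq\frac14$. Choose $\eta=2^{-e}$ with $|u|/4<\eta\leq|u|/2$, so
that $3\leq e\leq\mu+5$. Choose $\varepsilon$ with
$\re(\varepsilon\bar u)\leq-|u|/\sqrt2$. Since $(\sqrt2-1)|u|\geq\frac34\eta$, we
have
\[
|u+\varepsilon\eta|^2\leq|u|^2-\sqrt2\,|u|\eta+\eta^2\leq(|u|-\eta/2)^2,
\]
and therefore
\[
|(1+u)(1+\varepsilon\eta)-1|\leq|u|-\eta/2+\eta/4\leq\tfrac{15}{16}|u|.
\]
After $O(\mu)$ steps, the product $P=\prod_j(1+\varepsilon_j2^{-e_j})$ of the
chosen factors satisfies $|\tilde zP-1|\leq2^{-\mu-4}$. All numbers in this
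computation have $O(\mu^2)$ bits, so a Turing machine carries it out in time
$O(\mu^5)=O(n)$.

Each partial product of the factors has modulus less than~$2$, and its product
with $z$ lies within $\frac12$ of~$1$. We compute $x_0=zP$ exactly. Then
$|x_0-1|\leq2^{-\mu-2}$ and
\[
\Log z=\Log x_0-\sum_j\Log(1+\varepsilon_j2^{-e_j}).
\]
The Taylor series of all the terms in this sum merge into a single series:
\[
\sum_j\Log(1+\varepsilon_j2^{-e_j})=\sum_{t\geq1}\frac{c_t}{t\,2^t},
\qquad
c_t=-\sum_{j\,:\,e_j\mid t}e_j(-\varepsilon_j)^{t/e_j}\in\set Z[\ii].
\]
We have $|c_t|=O(\mu^2)$. If $N$ is the power of four with $2n\leq N<8n$, the
terms with $t>N$ thus contribute $O(2^{-n})$. The real part of the remaining
sum is $2^{-N}$ times the upper right entry of $A_N\cdots A_1$, where
\[
A_t=\begin{pmatrix}2&\re(c_t)/t\\0&1\end{pmatrix}.
\]
The list of the pairs $(\varepsilon_j,e_j)$ has length $O(\mu\log\mu)$, and $A_t$
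is computed from it in time $\mu(\log n)^{O(1)}$. By Lemma~\ref{LEM:lcm}, a
product of $N/4^d$ consecutive matrices has size
$O(4^{-d}(1+d)n+\log n)=O((2/5)^dn)$. So Lemma~\ref{LEM:product} applies. The
imaginary part is treated in the same way, and it remains to compute
$\Log x_0$.

\medskip\noindent
\emph{Step 2: the remaining bits.} Put $m_j=2^j\mu$, and let $J$ be minimal with
$m_J\geq n$. For $0\leq j<J$, we construct $a_j\in\set Z[\ii]$ and
$r_j=a_j/2^{3m_j}$ such that the numbers $x_{j+1}=x_j(1-r_j)$ satisfy
\[
|x_j-1|\leq2^{-m_j-2}\qquad(0\leq j\leq J).
\]
Suppose that this bound holds for some $j<J$. The product
$\Pi_j=\prod_{l<j}(1-r_l)=x_j/x_0$ has $O(m_j)$ bits and modulus at most~$2$,
and we keep it exactly. We round $x_0$ to $3m_j$ fractional bits, multiply by
$\Pi_j$, subtract~$1$, and round again to $3m_j$ fractional bits. This gives a
number $r_j$ with
\[
|r_j-(x_j-1)|\leq3\cdot2^{-3m_j}\leq2^{-2m_j-3}.
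\]
It follows that $|r_j|\leq2^{-m_j-1}$ and
\[
|x_{j+1}-1|\leq|x_j-1-r_j|+|x_j-1|\,|r_j|\leq2^{-2m_j-2},
\]
as required. The numbers $x_j$ with $j>0$ are never computed in full. Finding
$a_j$ and $\Pi_{j+1}$ takes time $O(m_j)$, so all the $a_j$ are obtained in time
$O(n)$.

Put $K_j=2^{J-j}$, so that $K_jm_j=m_J$. We have
$\Log x_0=\Log x_J+\sum_{j<J}\sum_{k\geq1}r_j^k/k$. For each $j$, the terms with
$k>K_j$ contribute at most $2|r_j|^{K_j+1}\leq2^{-m_J-m_j}$. Hence
\begin{equation}\label{EQ:sum}
\Log x_0=\Sigma+O(2^{-n}),\qquad
\Sigma=\sum_{j<J}\sum_{k=1}^{K_j}\frac{r_j^k}{k}.
\end{equation}

\medskip\noindent
\emph{Step 3: the sum $\Sigma$.} All the inner sums in~\eqref{EQ:sum} have the
same denominator. Indeed, put $b_j=2^{3m_j}$. Then $b_j^{K_j}=2^{3m_J}$ for every
$j$, and so
\[
Z:=K_0!\,2^{3m_J}\,\Sigma=\sum_{j<J}\frac{K_0!}{K_j!}\,S_j,
\qquad
S_j=\sum_{k=1}^{K_j}\frac{K_j!}{k}\,a_j^kb_j^{K_j-k},
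\]
is a Gaussian integer. Since $m_J<2n$, $K_0<2n/\mu$ and $|\Sigma|\leq1$, it has
$O(n)$ bits.

We describe a program for $Z$, in which a Gaussian integer occupies two
registers. For each $j$, load $a_j$ and $b_j$ by Horner's rule in base $2^w$.
This takes $O(m_j/w)$ instructions. Starting from $S=0$ and $X=G=1$, execute
\[
X\leftarrow a_jX,\qquad S\leftarrow kb_jS+GX,\qquad G\leftarrow kG
\]
for $k=1,\dots,K_j$. After the $k$th pass, $X=a_j^k$, $G=k!$ and
$S=\sum_{l=1}^k(k!/l)a_j^lb_j^{k-l}$. So in the end $S=S_j$. Multiply $S$ by
$K_j+1,\dots,K_0$ and add the result to an accumulator.

The constants $k\leq K_0$ are smaller than $2^w$, and the number of
instructions is
\[
O\Bigl(\sum_{j<J}\Bigl(\frac{m_j}w+K_0\Bigr)\Bigr)
=O\Bigl(\frac nw+\frac{n\log n}{w^2}\Bigr)=O(n/w).
\]
A Turing machine writes this program in time $O(n)$, reading each $a_j$ once.
Lemma~\ref{LEM:program} now gives the real and the imaginary part of $Z$, and
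likewise $K_0!$, in time $O(n)$. One division yields $\Sigma$ to the required
precision.
\end{proof}

\begin{theorem}\label{THM:elementary}
Let $\Omega\subseteq\set C$ be compact, and let $f$ be the exponential function
or a branch of the logarithm which is analytic in a neighborhood of $\Omega$.
There is an automaton which, given $1^n$ and a dyadic number $z\in\Omega$ with
$O(n)$ bits, computes $f(z)$ with an error at most $2^{-n}$ in time $O(n)$.
\end{theorem}
\begin{proof}
Assume first that $f=\exp$ and $|z|\leq\frac1{20}$. We use the Newton iteration
$y\leftarrow y(1+z-\Log y)$ with starting value~$1$. If $y=\e^{z+\delta}$ with
$|\delta|\leq\frac1{20}$, then $|y-1|<\frac18$, and the next iterate is
$\e^{z+\delta'}$ with
\[
|\delta'|=|\delta+\Log(1-\delta)|\leq|\delta|^2.
\]
By Lemma~\ref{LEM:log}, a step at precision $m$ takes time $O(m)$. With
increasing precision as in (B), the total time is $O(n)$. For a general compact
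set, we use $\e^z=(\e^{z/2^s})^{2^s}$ with a fixed $s$.

If $f$ is a branch of the logarithm, a bounded number of leading bits of $z$
determines a dyadic number $c$, from a fixed finite list, with
$|f(z)-c|\leq\frac1{20}$. Then $f(z)=c+\Log(z\e^{-c})$ and
$|z\e^{-c}-1|<\frac1{10}$. So the claim follows from the first case and
Lemma~\ref{LEM:log}.
\end{proof}

Since the arguments are complex, the theorem also covers the trigonometric and
hyperbolic functions and their inverses on compact sets where they are
analytic.

\begin{corollary}\label{COR:field}
The set $\LL$ is an algebraically closed field. It contains $\e^\xi$ for every
$\xi\in\LL$, and all logarithms of every nonzero $\xi\in\LL$. More generally,
let $F_1,\dots,F_d$ be polynomials over $\LL$ in
$x_1,\dots,x_d,\e^{x_1},\dots,\e^{x_d}$. Then $\LL$ contains the coordinates of
every common zero of $F_1,\dots,F_d$ at which their Jacobian matrix is
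invertible.
\end{corollary}
\begin{proof}
By (B), $\LL$ is a field. For the last statement, we apply Newton's method with
a fixed dyadic starting point close to the zero. It converges quadratically, and
by Theorem~\ref{THM:elementary}, a step at precision $m$ takes time $O(m)$. The
statements on exponentials and logarithms are special cases. So is algebraic
closedness, because every root of a nonzero polynomial is a simple root of the
polynomial or of one of its derivatives.
\end{proof}

\begin{example}\leavevmode
\begin{enumerate}
\item The numbers $\e^\pi$, $\pi^\e$, $\log\log2$ and $\zeta(3)/\pi^3$ belong
to $\LL$, and so does the real solution of $x\e^x=1$.
\item For positive integers $a$ and $b$ we have
\[
\Gamma(a/b)^b=(a-1)!\prod_{j=1}^{b-1}B(a/b,ja/b).
\]
Values of the Beta function at positive rational arguments are periods. Hence
$\Gamma(a/b)\in\LL$.
\end{enumerate}
\end{example}

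\section{Real-time Numbers}\label{SEC:realtime}

An approximation determines the digits of a number only if the number is not
too close to a fraction $a/b^n$. This is the only obstacle between $\LL$ and
$\RT_b$, and it disappears when signed digits are allowed.

\begin{theorem}\label{THM:digits}
Let $\xi\in\LL\cap\set R$ and $b\geq2$.
\begin{enumerate}
\item There is a sequence $(d_t)_{t\geq1}$ in $\{-b,\dots,b\}$ which is generated
in real time and satisfies $\xi-\sum_td_tb^{-t}\in\set Z$.
\item\label{THM:exact} If there is a constant $\kappa$ such that
$|\xi-a/b^n|\geq b^{-\kappa n}$ for all $a\in\set Z$ and all large $n$, then
$\xi\in\RT_b$. In particular, $\xi\in\RT_b$ whenever $\xi$ is not a Liouville
number.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item In time $O(2^h)$ we can compute an integer $X_h$ with
$|X_h-b^{2^h}\xi|\leq1$. The difference $Y_h=X_{h+1}-b^{2^h}X_h$ has absolute
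value at most $b^{2^h}+1$. For $h\geq1$, part~\ref{LEM:radix} of
Lemma~\ref{LEM:basic} therefore lets us write
\[
Y_h=\sum_{2^h<t\leq2^{h+1}}d_tb^{2^{h+1}-t},\qquad|d_t|\leq b,
\]
in time $O(2^h)$. Let $d_1,d_2$ be the digits of $X_1\bmod b^2$. Since
$\xi=X_1/b^2+\sum_{h\geq1}Y_h/b^{2^{h+1}}$, the claim follows from
part~\ref{LEM:emit} of Lemma~\ref{LEM:basic}.

\item In time $O(n)$ we can compute $\xi'$ with $|\xi-\xi'|<b^{-\kappa n}$. No
fraction $a/b^n$ lies in the closed interval between $\xi$ and $\xi'$, so
$\lfloor b^n\xi\rfloor=\lfloor b^n\xi'\rfloor$. Now apply both parts of
Lemma~\ref{LEM:basic}. The hypothesis holds for every irrational number that is
not a Liouville number, and rational numbers have eventually periodic
expansions.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{COR:pi}
For every $b\geq2$, the class $\RT_b$ contains $\pi$, $\log2$, $\zeta(3)$ and all
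real E-values.
\end{corollary}
\begin{proof}
These numbers belong to $\LL$ by Theorem~\ref{THM:values}. None of them is a
Liouville number, by~\cite{Mahl1953}, \cite{Marc2009}, \cite{RhVi2001}
and~\cite{FiRi2024}, respectively.
\end{proof}

As noted in~\cite[Section~2.3]{CDM2026}, a recoding from~\cite{MST2018} removes
the auxiliary states, at the price of a larger neighborhood and a finite initial
configuration. The binary expansion of $\pi$ is thus a column in the space-time
diagram of a cellular automaton with two states.

The hypothesis in part~\ref{THM:exact} of Theorem~\ref{THM:digits} cannot be
dropped. This is shown by the following construction, which adapts an idea used
for primitive recursive expansions by Specker~\cite{Spec1949} and
Mostowski~\cite{Most1957}.

\begin{theorem}\label{THM:bases}
Let $b,c\geq2$.
\begin{enumerate}
\item There is a real number in $\LL$ which is not in $\RT_c$ but is a sum of two
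elements of $\RT_c$.
\item We have $\RT_b\subseteq\RT_c$ if and only if every prime factor of $c$
divides $b$.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item Enumerate all real-time generators with output alphabet
$\{0,\dots,c-1\}$ in such a way that the table of the $j$th one can be written
down in time polynomial in $j$. Put $n_1=4$ and $n_{j+1}=2^{n_j}$. Let
$\sigma_1=1$. Let $\sigma_{j+1}=-1$ if the $j$th generator outputs $0$ at time
$n_j+1$, and $\sigma_{j+1}=1$ otherwise. We consider
\[
\xi=\sum_{j\geq1}\sigma_jc^{-n_j}\in(0,1).
\]
The tail after the $j$th term has sign $\sigma_{j+1}$, and its absolute value is
at most $2c^{-n_{j+1}}<c^{-n_j-1}$. So $\xi$ has a unique expansion in base $c$.
Its digit at position $n_j+1$ is $0$ if $\sigma_{j+1}=1$ and $c-1$ if
$\sigma_{j+1}=-1$. This differs from the output of the $j$th generator, and
hence $\xi\notin\RT_c$.

A Turing machine finds $\sigma_{j+1}$ by simulation in time polynomial in $n_j$.
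So all $\sigma_j$ with $n_j\leq n$ are computed in time polynomial in $\log n$.
The corresponding partial sum can be formed in time $O(n)$, which gives
$\xi\in\LL$. Write $\xi=\xi_+-\xi_-$, where $\xi_\pm$ is the sum of the $c^{-n_j}$
with $\sigma_j=\pm1$. The first $n$ digits of $\xi_+$ and of $1-\xi_-$ can be
written down in time $O(n)$. By Lemma~\ref{LEM:basic}, both $\xi_+$ and $-\xi_-$
belong to $\RT_c$.

\item Suppose that $c$ divides $b^k$, and let $\alpha\in\RT_b\cap(0,1)$ be
irrational. Running its generator for $kn$ steps and converting the digits, we
obtain $\lfloor b^{kn}\alpha\rfloor$ in time $O(n)$. The integer quotient of this
number by $(b^k/c)^n$ is $\lfloor c^n\alpha\rfloor$. So $\alpha\in\RT_c$ by
Lemma~\ref{LEM:basic}. Rational numbers belong to both classes.

Conversely, suppose that a prime $p$ divides $c$ but not $b$. We show that the
number $\xi$ from the first part belongs to $\RT_b$. Its $j$th partial sum is
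$U_j/c^{n_j}$ with $U_j\equiv\pm1\pmod c$. The reduced denominator of this
fraction is divisible by $p$, so the fraction differs from every $a/b^n$ by at
least $c^{-n_j}b^{-n}$. For large $n$, let $j\geq2$ be minimal with
$c^{n_{j+1}-n_j}\geq4b^n$. Then $c^{n_j/2}\leq c^{n_j-n_{j-1}}<4b^n$, and
therefore
\[
|\xi-a/b^n|\geq c^{-n_j}b^{-n}-2c^{-n_{j+1}}
\geq\tfrac12c^{-n_j}b^{-n}\geq\tfrac1{32}b^{-3n}.
\]
By Theorem~\ref{THM:digits}, $\xi\in\RT_b\setminus\RT_c$.\qedhere
\end{enumerate}
\end{proof}

\section{Open Questions}\label{SEC:open}

Up to a constant factor, the elementary functions and a large family of
classical constants cost a cellular automaton no more than one multiplication.
We end with some cases that our arguments do not reach.

\smallskip\noindent
{\bf Euler's constant.}
Lemma~\ref{LEM:product} needs either $O(n/\log n)$ terms, as for E-values, or
massive cancellation, as for G-values. The usual series for $\gamma$ have about
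$n$ terms and factorials in their denominators, so they offer neither. Does
$\gamma$ belong to $\LL$? The same question arises for the connection constants
of an arbitrary linear differential equation over $\set Q(z)$.

\smallskip\noindent
{\bf Ordinary digits of periods.}
By Theorem~\ref{THM:digits}, every real period has a signed-digit expansion that
is generated in real time. For its ordinary expansion we need a lower bound for
the distance to fractions $a/b^n$, and no suitable bound is known in general.
Does every real period belong to $\RT_b$?

\smallskip\noindent
{\bf Other functions.}
The proof of Lemma~\ref{LEM:log} relies on the functional equation of the
logarithm, which turns the contributions of the factors into a sum. For a
general G-function, they would be matrices that have to be multiplied. Can every
G-function, for example a complete elliptic integral, be evaluated in linear
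time at an argument that is part of the input?

\end{document}
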